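\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\bv}{{\bm v}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bV}{{\bm V}}
\newcommand{\bA}{{\bm A}}
\newcommand{\bC}{{\bm C}}
\newcommand{\bh}{\hat{\bm h}}
\newcommand{\dv}{\operatorname{div}}

\title{Testing general relativity with spinning compact bodies:\\
A modified Einstein-Infeld-Hoffmann framework\\ with spin and a preferred frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the modified Einstein-Infeld-Hoffmann (EIH) framework, which describes compact bodies in theories of gravity with a preferred frame, to bodies that spin. At leading order, and to first order in each spin, the $N$-body Lagrangian acquires three families of parameters. We obtain all three in the Einstein-{\AE}ther and Khronometric theories, for arbitrary coupling constants. They are not fixed by the known sensitivities. Each body has two further ``spin sensitivities'', which couple its spin to the vorticity and to the acceleration of the {\ae}ther. For the observationally allowed couplings, and to first order in the small constant $c_{14}$, we reduce both to radial integrals valid for a star of any compactness and equation of state. In weak fields we evaluate them explicitly, and find that they are of the same order as the ordinary sensitivity. We derive the precession of the spins and of the orbit in a binary, and show that its motion through the preferred frame has no secular effect linear in spin at this order. We also give the prediction of both theories for the spin-orbit coupling measured in the Double Pulsar.
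\end{abstract}

\section{Introduction}
\label{sec:intro}

In general relativity, well separated compact bodies move at first post-Newtonian (1PN) order according to the equations of Einstein, Infeld and Hoffmann (EIH) \cite{EIH}. If the bodies rotate, spin-orbit and spin-spin terms must be added \cite{BO,Kidder}. These terms involve only the masses and spins, and are the same for black holes as for ordinary matter \cite{TH}. In most other theories the structure of a body responds to additional gravitational fields. Eardley \cite{Eardley} showed that this response can be summarized by ``sensitivities'', the derivatives of the mass with respect to the ambient fields.

Will \cite{Will18} generalized the resulting modified EIH Lagrangian to theories with a preferred frame. Building on work of Foster \cite{Foster} and Yagi et al.\ \cite{Yagi}, he found its parameters in the Einstein-{\AE}ther \cite{JM} and Khronometric \cite{BPS} theories. Since then, sensitivities have been computed for neutron stars \cite{Gupta} and black holes \cite{KKS} with the couplings that survive GW170817, and radiation reaction has been added to the equations of motion \cite{TW}. The framework has also been applied directly to pulsar timing data \cite{Vaglio} and extended to bodies with both scalar and vector sensitivities \cite{PC}. All of this work treats the bodies as nonrotating.

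The existing results on spin each lack one ingredient. The parametrized post-Newtonian (PPN) theory of gyroscopes \cite{TEGP} allows a preferred frame, but not strong self-gravity. The spin-orbit Lagrangian of Damour and Taylor \cite{DT} allows strong self-gravity, but assumes Lorentz invariance. In Einstein-{\AE}ther theory, slowly rotating stars \cite{Vylet} and black holes \cite{BSV} have been constructed in isolation, and spin-{\ae}ther couplings have been postulated for test particles \cite{BP}. To our knowledge, the spin-orbit and spin-spin interactions of compact bodies in a preferred-frame theory have not been derived. Yet the precession of a strongly self-gravitating body is now measured, in the Double Pulsar, to about 6\% \cite{Breton,Lower}.

Here we supply these interactions. It is not enough to place a test gyroscope in the known 1PN metric, because a rotating body has two couplings to the {\ae}ther that cannot be written as a variable mass. We identify them, find the $N$-body Lagrangian that follows, and calculate their coefficients for relativistic stars. One of the two is invisible in both the slowly rotating and the slowly moving solution taken alone, and requires the action to cubic order in the perturbations.

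Section \ref{sec:formalism} sets up the general formalism. Section \ref{sec:theories} derives its parameters, including the spin sensitivities, in specific theories. Observable effects are treated in Sec.\ \ref{sec:applications}, and Sec.\ \ref{sec:conclusions} concludes. The Appendix contains the expansion of the {\ae}ther action. We take $c=1$ and signature $(-,+,+,+)$. The constant in the action is $G$, and the measured Newtonian constant $G_N$ is set to unity except in vector-tensor theories.

\section{Modified EIH formalism for spinning bodies}
\label{sec:formalism}

In the preferred frame, the Lagrangian for nonrotating bodies of inertial masses $m_a$ is \cite{Will18}
\begin{align}
L_{\rm EIH}={}&-\sum_a m_a\Big[1-\tfrac12v_a^2-\tfrac18(1+{\cal A}_a)v_a^4\Big]
-\frac12\sum_a\sum_{b,c\ne a}{\cal D}_{abc}\frac{m_am_bm_c}{r_{ab}r_{ac}}\nonumber\\
&+\frac12\sum_a\sum_{b\ne a}\frac{m_am_b}{r_{ab}}\Big[{\cal G}_{ab}+3{\cal B}_{ab}v_a^2
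-\tfrac12({\cal G}_{ab}+6{\cal B}_{(ab)}+{\cal C}_{ab})\,\bv_a\cdot\bv_b\nonumber\\
&\hspace{3.6cm}-\tfrac12({\cal G}_{ab}+{\cal E}_{ab})(\bv_a\cdot\bn_{ab})(\bv_b\cdot\bn_{ab})\Big],
\label{LEIH}
\end{align}
where $\bx_a-\bx_b=r_{ab}\bn_{ab}$. We give each body a spin $\bS_a$ and add a term $L_S$. The positions obey the Euler-Lagrange equations of $L_{\rm EIH}+L_S$, and the spins obey
\begin{equation}
\dot\bS_a=\bm\Omega_a\times\bS_a,\qquad \bm\Omega_a=-\partial L_S/\partial\bS_a .
\end{equation}

We assume invariance under translations, rotations and reflections in the preferred frame. We also assume that the fields are massless and that a spin couples to them through one derivative, as a dipole. The leading conservative terms linear in each spin then scale as $S_av_a\dot v_a$, $m_bS_av/r^2$ and $S_aS_b/r^3$. Terms quadratic in a single spin, such as the quadrupole interaction and Nordtvedt's self-torque \cite{Nordtvedt}, are additive and will not be considered.

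Since $\bS_a$ is an axial vector, the only terms of the first two kinds are $\bS_a\cdot(\bv_a\times\dot\bv_a)$, $\bS_a\cdot(\bv_a\times\bn_{ab})$ and $\bS_a\cdot(\bv_b\times\bn_{ab})$. A term of the third kind arises from a single exchange, whose Fourier amplitude has degree zero in the wave vector $\bm k$. It is therefore a combination of $(\bm k\cdot\bS_a)(\bm k\cdot\bS_b)/k^2$, which gives the dipole-dipole interaction, and of the contact term $\bS_a\cdot\bS_b$.

One coefficient is a convention. The displacement $\bx_a\to\bx_a+\epsilon_a\bS_a\times\bv_a/m_a$ changes the Lagrangian by
\begin{equation}
\delta L=-\epsilon_a\,\bS_a\cdot\Big[\bv_a\times\Big(\dot\bv_a+\sum_{b\ne a}{\cal G}_{ab}m_b\frac{\bn_{ab}}{r_{ab}^2}\Big)\Big].
\label{shift}
\end{equation}
We fix the world line by giving the one-body term the value that describes Thomas precession. The general spin Lagrangian is then
\begin{align}
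L_S={}&\frac12\sum_a\bS_a\cdot(\bv_a\times\dot\bv_a)
+2\sum_a\sum_{b\ne a}\frac{m_b}{r_{ab}^2}\,\bS_a\cdot\big[({\cal X}_{ab}\bv_a-{\cal Y}_{ab}\bv_b)\times\bn_{ab}\big]\nonumber\\
&+\frac12\sum_a\sum_{b\ne a}\frac{{\cal Z}_{ab}}{r_{ab}^3}\big[\bS_a\cdot\bS_b-3(\bn_{ab}\cdot\bS_a)(\bn_{ab}\cdot\bS_b)\big].
\label{LS}
\end{align}
The new parameters depend on the theory and on the bodies. Only ${\cal Z}_{ab}$ is necessarily symmetric. In general relativity all three equal unity.

Because $L_S$ is already a relativistic correction, we pass to a frame moving with a small velocity $\bw$ by substituting $\bv_a\to\bv_a+\bw$ in it. The resulting term $\frac12\bS_a\cdot(\bw\times\dot\bv_a)$ is cancelled by the Wigner rotation of the body's rest frame. What remains is
\begin{equation}
L_S\to L_S-\frac14\sum_a\sum_{b\ne a}\hat\alpha^S_{ab}\,\frac{{\cal G}_{ab}m_b}{r_{ab}^2}\,\bS_a\cdot(\bw\times\bn_{ab}),
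\qquad
\hat\alpha^S_{ab}\equiv\frac{8({\cal Y}_{ab}-{\cal X}_{ab})}{{\cal G}_{ab}} .
\label{boost}
\end{equation}
The conditions ${\cal A}_a={\cal B}_{[ab]}={\cal C}_{ab}={\cal E}_{ab}=0$ for Lorentz invariance \cite{Will18} must thus be supplemented by ${\cal X}_{ab}={\cal Y}_{ab}$. When this holds, the spin-orbit part of Eq.\ (\ref{LS}) is that of Damour and Taylor, with their $\Gamma_a^b=2{\cal X}_{ab}$.

\section{Spin parameters in alternative theories}
\label{sec:theories}

Consider a metric with $g_{00}=-1+2U$, $g_{0j}=g_j$ and $g_{jk}=(1+2\tilde U)\delta_{jk}$. The standard precession law for a Fermi-Walker transported spin \cite{TEGP} follows from
\begin{equation}
L_{\rm FW}=\tfrac12\bS\cdot(\bv\times\dot\bv)+\tfrac12\bS\cdot(\nabla\times\bm g)-\bS\cdot\big[\bv\times\nabla(U+\tilde U)\big].
\label{FW}
\end{equation}
With the PPN metric this gives ${\cal X}_{ab}=(1+\gamma)/2$ and ${\cal Y}_{ab}={\cal Z}_{ab}=(1+\gamma)/2+\alpha_1/8$. Thus $\hat\alpha^S_{ab}$ reduces to $\alpha_1$ when self-gravity is negligible.

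For a compact body we add to Eq.\ (\ref{FW}) every coupling to the auxiliary fields that the symmetries allow, as in the effective theory of spinning bodies in general relativity \cite{Porto,LS15}. Sources are treated as distributions, and power-divergent self-field terms are discarded. Since the action is stationary with respect to the fields, the part of $L_S$ linear in $\bS_a$ is the spin coupling of body $a$ evaluated in the field of the other bodies.

\subsection{Scalar-tensor theories}

No parity-even scalar can be formed from a spin and one derivative of a scalar field, so Eq.\ (\ref{FW}) is the whole coupling. Let $\zeta=1/(4+2\omega_0)$, where $\omega_0$ is the Brans-Dicke parameter. In the metric given in \cite{Will18} the sensitivities cancel in $U+\tilde U=2(1-\zeta)\sum_bm_b/|\bx-\bx_b|$, and $\bm g$ is $1-\zeta$ times its general relativistic value. We recover the known Lorentz-invariant result \cite{DT},
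\begin{equation}
{\cal X}_{ab}={\cal Y}_{ab}={\cal Z}_{ab}=1-\zeta .
\end{equation}

\subsection{Vector-tensor theories}
\label{sec:VT}

Let the unit {\ae}ther vector $K^\mu$ have expansion $\theta$, shear $\sigma_{\mu\nu}$, acceleration $E_\mu=K^\nu\nabla_\nu K_\mu$ and vorticity $\omega_{\mu\nu}=\nabla_{[\mu}K_{\nu]}+K_{[\mu}E_{\nu]}$. The Einstein-{\AE}ther action can be written \cite{Jacobson}
\begin{equation}
I_G=\frac1{16\pi G}\int\!\sqrt{-g}\,\Big[R-\tfrac13(c_++3c_2)\theta^2-c_+\sigma_{\mu\nu}\sigma^{\mu\nu}-c_-\omega_{\mu\nu}\omega^{\mu\nu}+c_{14}E_\mu E^\mu\Big]d^4x ,
\label{action}
\end{equation}
with $c_\pm=c_1\pm c_3$ and $c_{14}=c_1+c_4$. Khronometric theory is obtained by imposing $\omega_{\mu\nu}=0$, with $(c_{14},c_+,c_2)=(\alpha_K,\beta_K,\lambda_K)$.

We need the following facts about nonrotating bodies \cite{Foster,Will18}. A body with four-velocity $u^\mu$ has the action $-\int m_0[1+s(\Gamma-1)+\dots]d\tau$, where $\Gamma=-K_\mu u^\mu$ and $s$ is the sensitivity. Its inertial mass is $m=m_0(1-s)$. In the preferred frame $g_j$ and $K^j$ are $O(vU)$, and
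\begin{equation}
\tilde U=U=\sum_b\frac{G_Nm_b}{(1-s_b)|\bx-\bx_b|},\qquad
{\cal G}_{ab}=\frac{G_N}{(1-s_a)(1-s_b)},\qquad G_N=\frac{2G}{2-c_{14}} .
\end{equation}

In the rest frame of a body, let $\bV$ be the velocity of the ambient {\ae}ther and $\bm\omega$ its angular velocity. The term $\bS\cdot\bV$ is forbidden by parity. The accelerations $\bm E$ of the {\ae}ther and $D\bm u/d\tau$ of the body are $O(\nabla U)$, whereas $\theta$, $\sigma_{jk}$ and $\bm\omega$ are $O(v\nabla U)$. The only parity-even scalars of the same order as Eq.\ (\ref{FW}) are therefore $\bS\cdot\bm\omega$, $\bS\cdot(\bV\times\bm E)$ and $\bS\cdot(\bV\times D\bm u/d\tau)$. The last is removed by a displacement along $\bS\times\bV$, as in Eq.\ (\ref{shift}). This leaves
\begin{equation}
I_{SK}=\int S^{\mu\nu}\Big(\tfrac12\kappa\,\omega_{\mu\nu}-2\chi\,K_\mu E_\nu\Big)d\tau
\simeq\int\big[\kappa\,\bS\cdot\bm\omega-2\chi\,\bS\cdot(\bV\times\bm E)\big]d\tau ,
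\label{ISK}
\end{equation}
where $S^{\mu\nu}u_\nu=0$, and $S^{jk}=\epsilon^{jkl}S^l$ in the rest frame. We call the dimensionless constants $\kappa$ and $\chi$ the \emph{spin sensitivities}. Only $\chi$ exists in Khronometric theory.

In the preferred frame, put $A_j\equiv K_j=g_j+K^j$. To leading order $\bV=-\bv$, $\bm E=-\nabla U$ and $\bm\omega=\frac12\nabla\times\bA$. Equations (\ref{FW}) and (\ref{ISK}) then add up to
\begin{equation}
\tfrac12\bS\cdot(\bv\times\dot\bv)-2(1+\chi)\,\bS\cdot(\bv\times\nabla U)+\tfrac12\bS\cdot\nabla\times(\bm g+\kappa\bA).
\label{Lbody}
\end{equation}
The second term determines ${\cal X}_{ab}$.

The third term involves only the transverse parts of $\bm g$ and $\bA$, whose time derivatives are of higher order. For stationary transverse fields the Einstein-Hilbert term, the squared shear and the squared vorticity reduce to $\frac12|\nabla\bm g|^2$, $\frac12|\nabla(\bA-\bm g)|^2$ and $\frac12|\nabla\bA|^2$, respectively. Also $\Gamma-1\simeq\frac12|\bv-\bA+\bm g|^2$, so the mass term contributes $m\bv\cdot(\bm g+\hat s\bA)$, with $\hat s\equiv s/(1-s)$. The Lagrangian of the doublet $\bm\Phi=(\bm g,\bA)$ is thus
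\begin{gather}
L=\int\Big[\frac{\partial_j\bm\Phi\cdot\mathsf M\,\partial_j\bm\Phi}{32\pi G}+\bm\Phi\cdot\bm J\Big]d^3x,\qquad
\mathsf M=\begin{pmatrix}1-c_+&c_+\\ c_+&-c_+-c_-\end{pmatrix},\nonumber\\
\bm J=\sum_a\Big[(1,\hat s_a)\,m_a\bv_a\delta_a+(1,\kappa_a)\,\tfrac12\nabla\delta_a\times\bS_a\Big],
\end{gather}
where $\delta_a=\delta^3(\bx-\bx_a)$. The solution is $\bm\Phi=-4G\,\mathsf M^{-1}\int\bm J^{\rm T}d^3x'/|\bx-\bx'|$, where T denotes the transverse part. Two currents with weights $(1,\xi)$ and $(1,\xi')$ therefore interact exactly as in general relativity, except that $G$ is replaced by
\begin{equation}
F(\xi,\xi')=G\,(1,\xi)\,\mathsf M^{-1}\binom1{\xi'}
=G_T\left\{1-\frac{[(1-c_+)\xi-c_+][(1-c_+)\xi'-c_+]}{2c_1-c_+c_-}\right\},
\label{F}
\end{equation}
with $G_T\equiv G/(1-c_+)$. The spin parameters of Einstein-{\AE}ther theory are consequently
\begin{equation}
{\cal X}_{ab}=\frac{G_N(1+\chi_a)}{1-s_b},\qquad
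{\cal Y}_{ab}=F(\kappa_a,\hat s_b),\qquad
{\cal Z}_{ab}=F(\kappa_a,\kappa_b).
\label{main}
\end{equation}

The same exchange provides a check. Between two momenta it gives
\[
-2F(\hat s_a,\hat s_b)\,\frac{m_am_b}{r_{ab}}\big[\bv_a\cdot\bv_b+(\bv_a\cdot\bn_{ab})(\bv_b\cdot\bn_{ab})\big],
\]
while longitudinal exchange gives only the difference of the two terms in brackets. Hence ${\cal T}_{ab}\equiv\frac18(2{\cal G}_{ab}+6{\cal B}_{(ab)}+{\cal C}_{ab}+{\cal E}_{ab})$ must equal
\begin{equation}
F(\hat s_a,\hat s_b)={\cal G}_{ab}\Big(1+\frac{\alpha_1}8\Big)\left[1-\frac{c_-(s_a+s_b)+(1-c_-)s_as_b}{2c_1}\right],
\end{equation}
where $1+\alpha_1/8=c_1(2-c_{14})/(2c_1-c_+c_-)$. The parameters listed in \cite{Will18} give precisely this value.

Since $F-G_T$ factorizes, every pair of bodies satisfies a relation from which all sensitivities have dropped out:
\begin{equation}
({\cal Z}_{ab}-G_T)({\cal T}_{ab}-G_T)=({\cal Y}_{ab}-G_T)({\cal Y}_{ba}-G_T).
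\end{equation}
In Khronometric theory $\bA$ has no transverse part. Then ${\cal X}_{ab}$ keeps the form (\ref{main}), and
\begin{equation}
{\cal Y}_{ab}={\cal Z}_{ab}=G/(1-\beta_K).
\label{mainK}
\end{equation}
Frame dragging in that theory is independent of the structure of the bodies, although geodetic precession is not.

\subsection{Spin sensitivities of neutron stars}
\label{sec:sens}

Observations require $|c_+|\lesssim10^{-15}$, $0<c_{14}\lesssim10^{-5}$, and $c_1,c_2\gtrsim c_{14}$ \cite{Gupta,KKS}. We therefore set $c_+=0$ and work to first order in $c_{14}$, keeping the ratios $c_{14}/c_1$ and $c_{14}/c_2$ arbitrary. The {\ae}ther equation makes $c_1\omega_{\mu\nu}$ and $c_2\theta$ of order $c_{14}$, so the {\ae}ther stress-energy is small even if $c_1$ and $c_2$ are not. The first-order correction to the action is then the {\ae}ther part of Eq.\ (\ref{action}), evaluated on a general relativistic star. This is the decoupling limit used for black holes in \cite{KKS}.

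To first order in the spin, the metric of a uniformly rotating star with density $\rho$ and pressure $p$ is
\begin{equation}
ds^2=-N^2dt^2+\psi^2|d\bx+\bm\beta\,dt|^2,\qquad\bm\beta=-f\,\bS\times\bx ,
\end{equation}
where $N$, $\psi$ and $f$ depend on $r=|\bx|$. A prime denotes $d/dr$, and we define
\begin{equation}
\nu=\ln N,\quad \ell=\ln\frac{r\psi}N,\quad W=\frac{N^3}\psi,\quad
\Lambda=\frac{r^4\psi^3}N,\quad \mu=4\pi G\psi^2(\rho+3p).
\end{equation}
If $I$ is the moment of inertia, Hartle's function $\bar\omega=1-If$ obeys \cite{Hartle}
\begin{equation}
(\Lambda\bar\omega')'=16\pi G\psi^2(\rho+p)\Lambda\bar\omega,\qquad\Lambda f'=-6G\,j(r).
\label{Hartle}
\end{equation}
Here $j(r)$ is the fraction of the angular momentum inside radius $r$, and $f\to2G/r^3$ far away.

We write the {\ae}ther as
\begin{equation}
K_\mu dx^\mu=Ne^q\big[-dt+\bA\cdot(d\bx+\bm\beta\,dt)\big],
\label{Kparam}
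\end{equation}
with $q$ fixed by the norm. Suppose that it streams past the star with a small, slowly varying asymptotic velocity $\bV(t)$. To first order in $\bV$ and $\bS$, symmetry gives $\bA=\bA_V+\bA_S$, where
\begin{equation}
\bA_V=P(r)\,\bn(\bn\cdot\bV)+T(r)\,[\bV-\bn(\bn\cdot\bV)],\qquad
\bA_S=\frac{Y(r)}r\,\bS\times\bn ,
\label{ansatz}
\end{equation}
and $\bn=\bx/r$. As shown in the Appendix, $P$ and $T$ extremize
\begin{gather}
L_V=\frac{V^2}{12G}\int r^2W\Big\{c_{14}\big[\nu'^2P^2-\mu(P^2+2T^2)-4\nu'T\Xi\big]-2c_1\Xi^2-c_2\Theta^2\Big\}dr,\label{LV}\\
\Xi\equiv T'+\frac{T-P}r,\qquad\Theta\equiv P'+\frac{2(P-T)}r+\Big(2\nu'+\frac{\psi'}\psi\Big)P .\nonumber
\end{gather}
They are regular at the center and tend to unity at infinity. This is the linear problem that also determines $s$ \cite{Yagi,Gupta}, and we assume that it has a unique solution, as is needed to define $s$. The function $Y$ is regular, vanishes at infinity, and satisfies
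\begin{equation}
c_1\Big[(WY')'-\frac{2WY}{r^2}\Big]-2c_{14}W\nu'\ell'\,Y=-c_{14}\,r^2N\psi\,\nu'f' .
\label{Yeq}
\end{equation}
In Schwarzschild coordinates this agrees with the leading-order {\ae}ther equation of Vylet et al.\ \cite{Vylet}, their Eqs.\ (31) and (33).

\paragraph{The vorticity sensitivity.}
For $c_+=0$, the point-particle solution of Sec.\ \ref{sec:VT} is $\bA_S=(G\kappa/c_1)\,\bS\times\bn/r^2$. Thus $Y\to G\kappa/(c_1r)$. The substitution $Y=(r\psi/N)^2y$, together with the identity (\ref{identity}) of the Appendix, turns Eq.\ (\ref{Yeq}) into
\begin{equation}
(\Lambda y')'-\Big[16\pi G\psi^2(\rho+p)+\frac{2c_{14}}{c_1}\nu'\ell'\Big]\Lambda y=\frac{6Gc_{14}}{c_1}\,j\,\nu' .
\label{yeq}
\end{equation}
Let $y_0$ be the regular solution of the homogeneous equation with $y_0(\infty)=1$. We multiply Eq.\ (\ref{yeq}) by $y_0$ and integrate. The left side becomes the value of $\Lambda(y_0y'-yy_0')$ at infinity, which is $-3G\kappa/c_1$. Hence
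\begin{equation}
\kappa=-2c_{14}\int_0^\infty j\,y_0\,\nu'\,dr .
\label{kappa}
\end{equation}
For $c_1\gg c_{14}$, comparison with Eq.\ (\ref{Hartle}) shows that $y_0=\bar\omega$. In that case $\kappa$ follows from the general relativistic model alone.

Equation (\ref{kappa}) also gives a bound. Suppose that $\rho$ and $p$ are nonnegative, so that $\nu'\ge0$, and that the star has no light ring, so that $\ell'>0$. The bracket in Eq.\ (\ref{yeq}) is then nonnegative, and $y_0$ rises monotonically from a positive central value to 1. The same argument applied to Eq.\ (\ref{Hartle}) gives $0\le j\le1$. Therefore, for any equation of state,
\begin{equation}
-2c_{14}\ln(1+z_c)\le\kappa<0,
\end{equation}
where $z_c=1/N(0)-1$ is the central redshift.

\paragraph{The acceleration sensitivity.}
In the ambient {\ae}ther $\bm E=\dot\bV$ and $\bm\omega=\frac12\bV\times\dot\bV$. The world-line action (\ref{ISK}) thus contributes the Lagrangian
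\begin{equation}
\big(\tfrac12\kappa-2\chi\big)\Sigma,\qquad\Sigma\equiv\bS\cdot(\bV\times\dot\bV).
\label{wl}
\end{equation}
Surround the star by a sphere whose radius $r_0$ is large compared with the star but small compared with the time scale of $\bV$, and prescribe the fields on it. The on-shell action of the interior must be the same for the star and for its point-particle model. Its part proportional to $\Sigma$ is found by inserting the first-order fields (\ref{ansatz}) into the cubic action. Second-order fields drop out, because they vanish on the sphere and the quadratic action is stationary.

For the star, the Appendix gives $\Sigma\,{\cal I}/(6G)$ as $r_0\to\infty$, where
\begin{align}
{\cal I}=\int_0^\infty\Big\{&-c_{14}\,r^2N\psi\big[f(P^2+2T^2)+rf'PT\big]\nonumber\\
&+rWYT\big[(c_{14}-c_2)\Theta-2c_{14}\nu'P\big]\nonumber\\
&+(c_{14}-c_1)\,W\big[2YT^2+2rPTY'+rP\,\Xi\,Y\big]\Big\}dr .
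\label{I}
\end{align}
When $N=\psi=P=T=1$, the integrand is $-c_{14}(r^3f)'+2(c_{14}-c_1)(rY)'$. Its $1/r$ terms therefore cancel at large $r$, and the integral converges.

For the point particle, the same bulk expression must be added to Eq.\ (\ref{wl}). Terms with additional factors of $Gm_0/r$ are pure powers, and leave nothing as $r_0\to\infty$. The remainder is the divergence just displayed, with $f=2G/r^3$ and $Y=G\kappa/(c_1r)$. We must treat it as a distribution, as in Sec.\ \ref{sec:VT}, so its integral is its flux through the sphere:
\[
{\cal I}_{\rm pp}=-2Gc_{14}+2G\kappa\,(c_{14}-c_1)/c_1 .
\]
The matching condition ${\cal I}/(6G)={\cal I}_{\rm pp}/(6G)+\frac12\kappa-2\chi$ now gives
\begin{equation}
\chi=\frac\kappa{12}\Big(1+\frac{2c_{14}}{c_1}\Big)-\frac{c_{14}}6-\frac{\cal I}{12G} .
\label{chi}
\end{equation}
Equations (\ref{kappa}) and (\ref{chi}) involve no expansion in the compactness.

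\paragraph{The Khronometric limit.}
As $c_1/c_{14}\to\infty$, both $Y$ and $\Xi$ vanish, with $c_1Y$ finite. Then $P=(rT)'$, and the second line of Eq.\ (\ref{I}) disappears. With $H=r^2T^2$, the third line becomes
\[
-c_1\int W\Big(Y'H'+\frac{2YH}{r^2}\Big)dr=G\kappa-c_{14}\int r^4N\psi\,\nu'f'T^2dr ,
\]
where we integrated by parts and used Eq.\ (\ref{Yeq}). Thus $\kappa$ cancels from Eq.\ (\ref{chi}), as it must in a theory without vorticity, and
\begin{equation}
\chi=-\frac{c_{14}}6+\frac{c_{14}}{12G}\int_0^\infty r^2N\psi\big[f(P^2+2T^2)+rf'PT+r^2\nu'f'T^2\big]dr .
\label{chiK}
\end{equation}
The Appendix also derives this formula directly in Khronometric theory.

If in addition $c_2\gg c_{14}$, then $\Theta=0$, which implies $r^2N^2\psi(P^2+2T^2)=(r^3N^2\psi PT)'$. One more integration by parts gives
\begin{equation}
\chi=\frac{c_{14}}{12G}\int_0^\infty r^3N\psi\,\nu'\,T\,(fP+rf'T)\,dr .
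\end{equation}

\paragraph{Weak fields.}
We return to arbitrary ratios of the couplings, for which $\alpha_1=-4c_{14}$ and $\alpha_2=\frac12c_{14}(c_{14}/c_2-1)$. Let $M(r)$ be the enclosed mass, and let $k(r)=\int_0^rM(x)\,x\,dx$. At leading order in the compactness, $\nu'=GM(r)/r^2$, $N\psi=1$, $y_0=1$ and $f'=-6Gj/r^4$. The Euler-Lagrange equations of (\ref{LV}) are solved by $\Xi=0$ and $c_2\Theta=c_{14}\nu'$, so that
\[
P=(rT)',\qquad c_{14}\,r^4T'=2\alpha_2Gk .
\]
In Eq.\ (\ref{I}) the second line is now of higher order, and the third equals its point-particle value. After an integration by parts the first is $-2Gc_{14}-c_{14}\int r^4f'T'dr$. It follows that
\begin{equation}
\kappa=\frac{\alpha_1}2\,G\int_0^\infty\frac{jM}{r^2}\,dr,\qquad
\chi=\frac\kappa4-\alpha_2\,G\int_0^\infty\frac{jk}{r^4}\,dr .
\label{weak}
\end{equation}
For a homogeneous star of mass $m$ and radius $R$, $j=(r/R)^5$ in the interior, and the two integrals are $8m/(7R)$ and $3m/(7R)$. Hence
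\begin{equation}
\kappa=\frac{4\alpha_1}7\,\frac{Gm}R,\qquad\chi=\frac{\alpha_1-3\alpha_2}7\,\frac{Gm}R .
\end{equation}
For the same star, Foster's weak-field result \cite{Foster} reads $s=\frac15(3\alpha_1-2\alpha_2)Gm/R$ in our sign convention. The spin sensitivities vanish for a test body, as they should, and otherwise appear at the same order as $s$.

\section{Application to two- and three-body dynamics}
\label{sec:applications}

Consider a binary whose center of mass moves with velocity $\bw$ relative to the preferred frame. Let $m=m_1+m_2$, ${\cal G}={\cal G}_{12}$, ${\cal Z}={\cal Z}_{12}$ and $\bx_1-\bx_2=r\bn$, and let $\bm L=L\bh$ be the orbital angular momentum. We remove the accelerations from $L_S$ by the displacement (\ref{shift}) with $\epsilon_a=\frac12$. In the center-of-mass frame the perturbing Hamiltonian is then
\begin{align}
H_S={}&\frac{\bm L\cdot(\sigma_1\bS_1+\sigma_2\bS_2)}{r^3}
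+\frac{\cal Z}{r^3}\big[3(\bn\cdot\bS_1)(\bn\cdot\bS_2)-\bS_1\cdot\bS_2\big]\nonumber\\
&+\frac{\cal G}{4r^2}\big(\hat\alpha^S_{12}m_2\bS_1-\hat\alpha^S_{21}m_1\bS_2\big)\cdot(\bw\times\bn),
\label{HS}
\end{align}
where
\begin{equation}
\sigma_1=2{\cal Y}_{12}+\Big(2{\cal X}_{12}-\frac{\cal G}2\Big)\frac{m_2}{m_1},
\label{sigma}
\end{equation}
and $\sigma_2$ follows by interchanging the labels.

Secular changes are generated by the average of $H_S$ over a Kepler orbit with semimajor axis $a$ and eccentricity $e$. The required averages are
\[
\langle r^{-3}\rangle=a^{-3}(1-e^2)^{-3/2},\qquad
\langle n^jn^kr^{-3}\rangle=\tfrac12(\delta^{jk}-\hat h^j\hat h^k)\langle r^{-3}\rangle,\qquad
\langle\bn\,r^{-2}\rangle=0 .
\]
The second line of Eq.\ (\ref{HS}) averages to zero for every orbit. Thus, in any theory covered by the formalism, motion through the preferred frame has no secular effect linear in spin at this order.

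We differentiate $\langle H_S\rangle$ with respect to $\bS_1$ and $\bm L$ at fixed $a$, as in general relativity \cite{BO}. With $p=a(1-e^2)$, the changes per orbit are $\Delta a=\Delta e=0$ and
\begin{align}
\Delta\bS_1&=\frac{2\pi}{({\cal G}mp^3)^{1/2}}\Big\{\sigma_1\bm L+\frac{\cal Z}2\big[\bS_2-3\bh(\bh\cdot\bS_2)\big]\Big\}\times\bS_1,\nonumber\\
\Delta\bm L&=-\Delta\bS_1-\Delta\bS_2,\nonumber\\
\Delta\varpi&=-\frac{2\pi}{({\cal G}mp^3)^{1/2}}\Big\{2\bh\cdot(\sigma_1\bS_1+\sigma_2\bS_2)
+\frac{3{\cal Z}}{2L}\big[\bS_1\cdot\bS_2-3(\bh\cdot\bS_1)(\bh\cdot\bS_2)\big]\Big\},
\end{align}
where $\Delta\varpi$ is the rotation of the pericenter about $\bh$. These changes add to the spin-independent ones of \cite{Will18}.

The $\bw$ term does have periodic effects. Since ${\cal G}m_2\bn/r^2=-\dot\bv_1$, it makes the spin wobble by
\begin{equation}
\delta\bS_1=-\tfrac14\hat\alpha^S_{12}\,(\bw\times\bv_1)\times\bS_1 ,
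\end{equation}
which generalizes a known PPN effect \cite{TEGP}. Its effect on the orbit amounts to a fixed offset: the point that follows the unperturbed ellipse is $\bx_1+\hat\alpha^S_{12}\bS_1\times\bw/(4m_1)$.

With a third body, one offset can no longer remove both interactions of $\bS_1$. There remains a dipole force, with Lagrangian
\begin{equation}
-\frac14\big(\hat\alpha^S_{13}-\hat\alpha^S_{12}\big)\frac{{\cal G}_{13}m_3}{r_{13}^2}\,\bS_1\cdot(\bw\times\bn_{13}).
\end{equation}
In Einstein-{\AE}ther theory with $c_+=0$, Eq.\ (\ref{main}) gives
\[
\hat\alpha^S_{13}-\hat\alpha^S_{12}=(8+\alpha_1)(1-s_1)\Big(1+\frac{\kappa_1}{2c_1}\Big)(s_2-s_3).
\]
This force requires companions of unequal sensitivity, and so is absent in the PPN limit.

The eclipses of the Double Pulsar, combined with the timing of both stars, measure $\sigma_1/{\cal G}$ for pulsar B \cite{Breton}. The result agrees with the general relativistic value $2+3m_2/(2m_1)$ to about 6\% \cite{Lower}. Equation (\ref{sigma}) shows that, without Lorentz invariance, this tests one combination of the two independent parameters ${\cal X}_{12}$ and ${\cal Y}_{12}$. In Einstein-{\AE}ther theory, with $c_+=0$ and to first order in $c_{14}$,
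\begin{equation}
\frac{\sigma_1}{\cal G}=2+\frac{3m_2}{2m_1}-c_{14}-2(s_1+s_2)-\frac{\kappa_1s_2}{c_1}+2(\chi_1-s_1)\frac{m_2}{m_1} .
\label{prediction}
\end{equation}
The Khronometric prediction is the same without the $\kappa_1$ term. Treating the pulsar as a test gyroscope would miss $\chi_1$ and $\kappa_1$, and so would give the leading deviation incorrectly. All the corrections in Eq.\ (\ref{prediction}) are of order $c_{14}\lesssim10^{-5}$ or smaller. A discrepancy at the present level of accuracy would therefore count against both theories as well as against general relativity.

\section{Concluding remarks}
\label{sec:conclusions}

The modified EIH framework with a preferred frame now includes the leading spin-orbit and spin-spin interactions. Equations (\ref{main}) and (\ref{mainK}) give its new parameters in two vector-tensor theories for arbitrary couplings. Equations (\ref{kappa}) and (\ref{chi}) determine the spin sensitivities of relativistic stars in the allowed range of couplings. We have not evaluated these integrals for tabulated equations of state. The spin sensitivities of black holes also remain to be found, since the {\ae}ther then flows through the horizon and the background of Sec.\ \ref{sec:sens} does not apply.

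\appendix
\numberwithin{equation}{section}

\section{The {\ae}ther action around a rotating star}

Through Eq.\ (\ref{L3}), vector operations refer to the spatial metric $h_{jk}=\psi^2\delta_{jk}$. Let $\bC=\operatorname{curl}\bA$ and $D_t=\partial_t-{\cal L}_\beta$, where ${\cal L}_\beta$ is the Lie derivative. The {\ae}ther (\ref{Kparam}) moves relative to the normal of the slices with velocity $N\bA$ and Lorentz factor $e^q=(1-N^2A^2)^{-1/2}$. The electric and magnetic parts of the two-form $dK$ on a slice are
\begin{equation}
\bm e=e^q\big[\nabla(\nu+q)+D_t\bA+\bA\,D_tq\big],\qquad
\bm b=Ne^q\big[\bC+\nabla(\nu+q)\times\bA\big].
\end{equation}
In the {\ae}ther frame these parts are $\bm E$ and $2\bm\omega$. Since the slices have zero mean curvature, we have exactly
\begin{align}
E_\mu E^\mu&=e^{2q}\big[|\bm e-N\bA\times\bm b|^2-N^2(\bA\cdot\bm e)^2\big],\nonumber\\
2\omega_{\mu\nu}\omega^{\mu\nu}&=e^{2q}\big[|\bm b+N\bA\times\bm e|^2-N^2(\bA\cdot\bm b)^2\big],\nonumber\\
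N\theta&=D_te^q+\dv(N^2e^q\bA).
\end{align}
To cubic order in $\bA$ we may put $q=\frac12N^2A^2$, and then
\begin{align}
E_\mu E^\mu={}&|\nabla\nu+D_t\bA|^2+2\nabla\nu\cdot(\nabla q-N^2\bA\times\bC)+N^2(\bA\cdot\nabla\nu)^2\nonumber\\
&+2D_t\bA\cdot(\nabla q+2q\nabla\nu-N^2\bA\times\bC)+2(\bA\cdot\nabla\nu)D_tq,\nonumber\\
2\omega_{\mu\nu}\omega^{\mu\nu}={}&N^2\big[C^2+2\,\bC\cdot(\bA\times D_t\bA)\big],\nonumber\\
N^2\theta^2={}&[\dv(N^2\bA)]^2+2(D_tq)\dv(N^2\bA).
\label{cubic}
\end{align}

We insert these into Eq.\ (\ref{action}), with $c_+=0$ and $c_-=2c_1$, and count $\bA$ and $\bm\beta$ as first order. Terms with two time derivatives do not affect the coefficient of $\Sigma$ and are omitted. Surface terms at $r_0$ are the same for the star and the point particle, so we may integrate by parts freely. Using $\dv\nabla N=4\pi GN(\rho+3p)$, the second-order Lagrangian is
\begin{align}
L_2=\frac1{16\pi G}\int N\sqrt h\,\Big\{&c_{14}\big[-2\nabla\nu\cdot{\cal L}_\beta\bA-4\pi G(\rho+3p)N^2A^2\nonumber\\
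&\qquad-2N^2\nabla\nu\cdot(\bA\times\bC)+N^2(\bA\cdot\nabla\nu)^2\big]\nonumber\\
&-c_1N^2C^2-c_2N^{-2}[\dv(N^2\bA)]^2\Big\}d^3x .
\label{L2}
\end{align}
With the weight $N\sqrt h$, the three terms containing $q$ on the second line of Eq.\ (\ref{cubic}) integrate by parts to $2\dot q\dv\bA$. The third-order terms with one time derivative are therefore
\begin{align}
L_3=\frac1{8\pi G}\int N\sqrt h\,\Big\{&-c_{14}\,\dot\bA\cdot{\cal L}_\beta\bA
+(\bA\cdot\dot\bA)\big[c_{14}N^2\dv\bA-c_2\dv(N^2\bA)\big]\nonumber\\
&+(c_{14}-c_1)N^2\,\bC\cdot(\bA\times\dot\bA)\Big\}d^3x .
\label{L3}
\end{align}

From here on, dot products, cross products and $\nabla$ are Euclidean, while $\dv$ keeps its meaning. Let $\bS_\perp=\bS-\bn(\bn\cdot\bS)$. The field $\bA_S$ is tangential and divergence-free, and
\begin{gather}
\nabla\times\bA_V=\Xi\,\bn\times\bV,\qquad
\nabla\times\bA_S=\frac{2Y}{r^2}\bn(\bn\cdot\bS)+\frac{Y'}r\bS_\perp,\nonumber\\
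\dv(N^2\bA_V)=\frac{N^2\Theta}{\psi^2}\,\bn\cdot\bV,\qquad
\dv\bA_V=\frac{\Theta-2\nu'P}{\psi^2}\,\bn\cdot\bV,\nonumber\\
{\cal L}_\beta\bA_V=-f\bA_{V\times S}-rf'T\,\bn\,[\bn\cdot(\bV\times\bS)],\qquad
{\cal L}_\beta\bA_S=-f'YS_\perp^2\,\bn .
\end{gather}
Here $\bA_{V\times S}$ is $\bA_V$ with $\bV$ replaced by $\bV\times\bS$. The angular integral of Eq.\ (\ref{L2}) gives $L_V$ of Eq.\ (\ref{LV}), plus
\begin{equation}
-\frac{S^2}{6G}\int\Big\{c_1W\Big(Y'^2+\frac{2Y^2}{r^2}\Big)+c_{14}W(\mu Y^2+2\nu'YY')-2c_{14}r^2N\psi\,\nu'f'Y\Big\}dr .
\label{LY}
\end{equation}
The static Einstein equations imply
\[
\mu=\frac{N''}N+\Big(\frac2r+\frac{\psi'}\psi\Big)\nu',\qquad
8\pi G\psi^2(\rho+p)=\frac{N''}N+\frac{\nu'}r-\frac{\psi''}\psi-\frac{3\psi'}{r\psi}.
\]
The first gives $W\mu-(W\nu')'=2W\nu'\ell'$, so that varying Eq.\ (\ref{LY}) yields Eq.\ (\ref{Yeq}). The second gives, for $Y_*=(r\psi/N)^2$,
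\begin{equation}
\frac{2WY_*}{r^2}-(WY_*')'=16\pi G(\rho+p)\,r^2N\psi^3 .
\label{identity}
\end{equation}
Since $WY_*^2=\Lambda$, this leads to Eq.\ (\ref{yeq}).

The part of $L_3$ linear in $\bS$ requires four angular averages:
\begin{align}
\langle\dot\bA_V\cdot{\cal L}_\beta\bA_V\rangle&=\tfrac13\Sigma\,\big[f(P^2+2T^2)+rf'PT\big],\nonumber\\
\langle(\bA_S\cdot\dot\bA_V)(\bn\cdot\bV)\rangle&=\tfrac13\Sigma\,YT/r,\nonumber\\
\langle(\nabla\times\bA_S)\cdot(\bA_V\times\dot\bA_V)\rangle&=\tfrac23\Sigma\,\big(YT^2/r^2+PTY'/r\big),\nonumber\\
\langle(\nabla\times\bA_V)\cdot(\bA_S\times\dot\bA_V)\rangle&=\tfrac13\Sigma\,P\,\Xi\,Y/r .
\end{align}
The metric factors combine to $N\psi$ for the first average and to $W$ for the others. The result is $L_3=\Sigma\,{\cal I}/(6G)$, with ${\cal I}$ as in Eq.\ (\ref{I}).

In Khronometric theory one can instead start from a khronon field $t-\varphi$, for which $\bA=\nabla\varphi/(1-D_t\varphi)$ and, at first order, $\varphi=rT\,\bn\cdot\bV$. There is no $\bA_S$, so $L_3$ gives only the first line of Eq.\ (\ref{I}). However, $\bA$ now contains the second-order piece $\dot\varphi\nabla\varphi$. In the first term of Eq.\ (\ref{L2}) this piece adds $-c_{14}\int r^4N\psi\,\nu'f'T^2dr$ to ${\cal I}$. The matching condition is ${\cal I}/(6G)=-\frac13c_{14}-2\chi$, and it reproduces Eq.\ (\ref{chiK}).

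\end{document}
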